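\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\AA{{\mathbf A}}
\def\RR{{\mathbf R}}
\def\SS{{\mathbf S}}
\def\C{\mathcal{C}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\M{\mathfrak{M}}
\def\rme{\mathrm{e}}
\DeclareMathOperator{\cdeg}{cdeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}

\title{\sc The Canonical Degree of $\m:\m$ by a Double Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghezzi, Goto, Hong, Hutson and Vasconcelos expressed the canonical degree of $\m:\m$ through the canonical degree, the multiplicity and the type of a Cohen-Macaulay local ring $(\RR,\m)$ of dimension $1$. We give a shorter proof of their formula, in which its terms are the lengths of the factors in two filtrations of a single module. The argument also covers the case where $\m:\m$ is not local.
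\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\RR$ be a $1$-dimensional Cohen-Macaulay local ring with maximal ideal $\m$, type $r$ and a canonical ideal $\C$. Its {\em canonical degree}, introduced in \cite{GGHV}, is the integer
\[ \cdeg(\RR)=\rme_0(\C)-\lambda(\RR/\C),\]
which vanishes exactly for Gorenstein rings. Our concern is how this number changes on passing to the ring $\AA=\m:\m$. The main result of \cite{bideg}, Theorem 8.3 there, gives the answer. If $\RR$ is not a discrete valuation ring (DVR) and $\AA$ is local, with residue field of degree $e$ over $\RR/\m$, then
\[ \cdeg(\AA)=e^{-1}(\cdeg(\RR)+\rme_0(\m)-2r).\]
For later accounts of these degrees see \cite{survey, BGHV}.

\medskip

The proof in \cite{bideg} has two stages. The first, \cite[Theorem 8.1]{bideg}, shows with the help of a regular element of $\m\setminus\m^2$ that $\AA$ needs $r+1$ generators over $\RR$. It deduces the length of $\AA/\RR$, and then identifies $\m\C$ as a canonical ideal of $\AA$ from an exact sequence of Ext modules. A shortcut for this stage is known: the identification is a line of colon calculus, found in the work of D'Anna and Strazzanti \cite[proof of Proposition 1.6]{DS}, and the equalities $\AA=\RR:\m$ and $\lambda(\AA/\RR)=r$ are classical (see \cite[Lemma 2.1]{Kob}). The second stage takes reductions $(x)$ of $\m$ and $(c)$ of $\C$, finds the colengths of $xc\AA$ and of $\m\C$ in $\AA$ separately, and subtracts. It depends on a comparison of multiplicities between the two rings, namely $\lambda(\AA/a\AA)=\lambda(\RR/a\RR)$ for $a=x$ and $a=c$.

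\medskip

We keep the ideal $\m\C$ and its reduction $(xc)$ from \cite{bideg}, and we use the shortcut of \cite{DS}. Our contribution is to replace the second stage. Written as
\[ r+e\cdot\cdeg(\AA)+r=\rme_0(\m)+\cdeg(\RR),\]
the formula is the length of $\C/xc\RR$ counted in two ways, and each of its five terms is the length of one factor. The comparison of multiplicities is no longer needed, no colength in $\AA$ is computed, and no auxiliary term has to cancel. We have not seen this count in the literature.

\medskip

The note is arranged as follows. Section 2 lists the textbook facts that we use. Section 3 contains the proof, followed by the version for semilocal $\AA$, which amends \cite[Remark 8.5]{bideg}.

\section{Setting up canonical degrees}

\noindent Throughout, $(\RR,\m)$ is a Cohen-Macaulay local ring of dimension $1$ with residue field $k$, and $\C$ is a canonical ideal. After multiplying by a regular element we have $\C\subset\m$. Colons are taken in the total ring of fractions $Q$ of $\RR$, and $\lambda$ always denotes length over $\RR$. A fractional ideal is a finitely generated $\RR$-submodule of $Q$ containing a regular element. For two of them, $L':L\simeq\Hom_{\RR}(L,L')$. In particular $\AA=\m:\m$ is finite and torsion-free over $\RR$, so it is a semilocal Cohen-Macaulay ring of dimension $1$.

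\begin{Theorem}\label{basic} With this notation the following hold.
\begin{enumerate}[{\rm (1)}]
\item $\C:(\C:L)=L$ for every fractional ideal $L$. In particular $\C:\C=\RR$. {\rm \cite[Theorem 3.3.10]{BH}.}
\item If $\RR\subset\SS\subset Q$ is a ring, finite over $\RR$, then $\C:\SS$ localizes to a canonical module at each maximal ideal of $\SS$. {\rm \cite[Satz 5.12]{HK}; for local $\SS$, \cite[Theorem 3.3.7]{BH}.}
\item The type of $\RR$ is $r=\lambda(\Soc(\RR/a\RR))=\lambda(\C/\m\C)$, for any regular element $a\in\m$. {\rm \cite[Lemma 1.2.19, Proposition 3.3.11]{BH}.}
\item If $k$ is infinite, every $\m$-primary ideal $I$ has a principal reduction $(a)$, that is, $a\in I$ and $I^{n+1}=aI^n$ for $n\gg0$. For any such $a$, $\rme_0(I)=\lambda(\RR/a\RR)$. {\rm \cite[Sections 4.6, 4.7]{BH}.}
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{setup}{\rm We record two points about the canonical degree.
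\begin{enumerate}[(1)]
\item It does not depend on the canonical ideal \cite[Proposition 2.1]{GGHV}. If $(c)$ is a reduction of $\C$, the definition reads $\cdeg(\RR)=\lambda(\C/c\RR)$.

\item In comparing $\RR$ with $\AA$ one may take $k$ to be infinite, as is done in \cite{bideg}. Here is the verification. Put $\RR'=\RR[X]_{\m\RR[X]}$ and $\AA'=\AA\otimes_{\RR}\RR'$, so that $\AA'=\m\RR':\m\RR'$ by flatness. Each maximal ideal of $\AA'$ contains $\m$, hence lies over a maximal ideal $\M$ of $\AA$. Moreover $\AA'/\M\AA'=(\AA/\M)(X)$ is a field of degree $[\AA/\M:k]$ over $k(X)$. So the maximal ideals of $\AA'$ are the ideals $\M\AA'$, and the residue degrees are unchanged. The maps $\RR\to\RR'$ and $\AA_{\M}\to\AA'_{\M\AA'}$ are flat and local, and their closed fibers are fields. Such maps preserve lengths and canonical ideals \cite[Theorem 3.3.14]{BH}, and therefore embedding dimension, multiplicity, type and canonical degree.
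\end{enumerate}
}\end{Remark}

\section{The calculation for $\AA=\m:\m$}

\noindent We now prove \cite[Theorem 8.3]{bideg}.

\begin{Theorem}\label{main}
Let $(\RR,\m)$ be a Cohen-Macaulay local ring of dimension $1$ and type $r$ that has a canonical ideal $\C$ and is not a DVR. If $\AA=\m:\m$ is local, with maximal ideal $\M$, and $e=[\AA/\M:\RR/\m]$, then
\[ \cdeg(\AA)=e^{-1}(\cdeg(\RR)+\rme_0(\m)-2r).\]
\end{Theorem}

\begin{proof}
Since $\m$ is not invertible, $\m(\RR:\m)\subset\m$. Hence
\[ \AA=\RR:\m=(\C:\C):\m=\C:\m\C,\]
and by Theorem~\ref{basic}-(1),(2), $\m\C=\C:\AA$ is a canonical ideal of $\AA$.

By Remark~\ref{setup}-(2) we may assume that $\m$ and $\C$ have reductions $(x)$ and $(c)$. Then $(\m\C)^{n+1}=xc(\m\C)^n$ for $n\gg0$, so $xc\AA$ is a reduction of $\m\C$. Consider the two chains
\[ xc\RR\subset xc\AA\subset\m\C\subset\C
\qquad\mbox{and}\qquad
xc\RR\subset c\RR\subset\C.\]
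In the first, $xc\AA=xc\RR:\m$, so the factors are $\Soc(\RR/xc\RR)$, $\m\C/xc\AA$ and $\C/\m\C$. Their lengths over $\RR$ are $r$, $e\cdot\cdeg(\AA)$ and $r$. In the second, the factors are $c\RR/xc\RR\simeq\RR/x\RR$ and $\C/c\RR$, of lengths $\rme_0(\m)$ and $\cdeg(\RR)$. The chains have the same ends, so
\[ r+e\cdot\cdeg(\AA)+r=\rme_0(\m)+\cdeg(\RR). \qedhere\]
\end{proof}

\begin{Remark}{\rm
In the module $N=\C/xc\RR$, the first chain is $0\subset\Soc(N)\subset\m N\subset N$. Thus the module that defines $\cdeg(\AA)$ is $\m N/\Soc(N)$. This explains the term $2r$: one $r$ counts the generators of $N$, and the other its socle.
}\end{Remark}

\begin{Example}{\rm
Let $\RR=k[[t^5,t^7,t^9]]$, with $\C=(t^5,t^7)$ and $x=c=t^5$. A basis of $N$ is given by the monomials with exponents $5,7,12,14,16,21,23$. From bottom to top, the two chains divide these exponents as
\[ \{21,23\},\ \{12,14,16\},\ \{5,7\}
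\qquad\mbox{and}\qquad
\{5,12,14,21,23\},\ \{7,16\}.\]
We read off $r=2$, $\cdeg(\AA)=3$, $\rme_0(\m)=5$ and $\cdeg(\RR)=2$, in agreement with \cite[Example 8.8]{bideg}.
}\end{Example}

\subsubsection*{The semilocal case} The assumption that $\AA$ is local served only to interpret the length of $\m\C/xc\AA$. Without it we get the following.

\begin{Corollary}\label{semilocal}
Let $\RR$ be as in {\rm Theorem~\ref{main}}, but allow $\AA$ to have several maximal ideals $\M_1,\ldots,\M_s$. Put $e_i=[\AA/\M_i:\RR/\m]$. Then
\[ \sum_{i=1}^s e_i\cdot\cdeg(\AA_{\M_i})=\cdeg(\RR)+\rme_0(\m)-2r.\]
\end{Corollary}

\begin{proof}
Again we may assume that $k$ is infinite, and the two chains show that the right side is $\lambda(\m\C/xc\AA)$. For each $i$, $(\m\C)_{\M_i}$ is a canonical ideal of $\AA_{\M_i}$ with reduction $xc\AA_{\M_i}$. So the simple module $\AA/\M_i$, whose length over $\RR$ is $e_i$, occurs exactly $\cdeg(\AA_{\M_i})$ times in a composition series of the $\AA$-module $\m\C/xc\AA$.
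\end{proof}

In \cite[Remark 8.5]{bideg} the sum $\sum_i\cdeg(\AA_{\M_i})$ is stated to be $(\cdeg(\RR)+\rme_0(\m)-2r)\sum_i e_i^{-1}$. The next example shows that this expression should be replaced by Corollary~\ref{semilocal}.

\begin{Example}{\rm
Let $\n$ be the maximal ideal of $k[[t^3,t^7,t^8]]$, let $\m=\n\times uk[[u]]$, and let $\RR=k+\m\subset k[[t]]\times k[[u]]$. This local ring is complete and reduced, so it has a canonical ideal. We have
\[ \AA=(\n:\n)\times k[[u]]=k[[t^3,t^4,t^5]]\times k[[u]],\]
and $e_1=e_2=1$. The first factor has the canonical ideal $(t^3,t^4)$ with reduction $(t^3)$, so its canonical degree is $1$. The second has canonical degree $0$. By Corollary~\ref{semilocal}, $\cdeg(\RR)+\rme_0(\m)-2r=1$. The expression quoted above is therefore $2$, whereas $\sum_i\cdeg(\AA_{\M_i})=1$.
}\end{Example}

\begin{thebibliography}{9}

\bibitem{survey} J. P. Brennan, L. Ghezzi, J. Hong, L. Hutson and W. V. Vasconcelos, Canonical degrees of Cohen-Macaulay rings and modules: a survey, arXiv:2006.14401.

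\bibitem{BGHV} J. Brennan, L. Ghezzi, J. Hong and W. V. Vasconcelos, Generalization of bi-canonical degrees, S\~ao Paulo J. Math. Sci. {\bf 17} (2023), 3--16.

\bibitem{BH} W. Bruns and J. Herzog, {\em Cohen-Macaulay Rings}, Cambridge Studies in Advanced Mathematics {\bf 39}, Cambridge University Press, 1993.

\bibitem{DS} M. D'Anna and F. Strazzanti, When is $\m:\m$ an almost Gorenstein ring?, arXiv:2004.02252.

\bibitem{bideg} L. Ghezzi, S. Goto, J. Hong, H. L. Hutson and W. V. Vasconcelos, The bi-canonical degree of a Cohen-Macaulay ring, J. Algebra {\bf 571} (2021), 55--74. Statements are quoted from arXiv:1711.09480.

\bibitem{GGHV} L. Ghezzi, S. Goto, J. Hong and W. V. Vasconcelos, Invariants of Cohen-Macaulay rings associated to their canonical ideals, J. Algebra {\bf 489} (2017), 506--528.

\bibitem{HK} J. Herzog and E. Kunz, {\em Der kanonische Modul eines Cohen-Macaulay-Rings}, Lecture Notes in Mathematics {\bf 238}, Springer, 1971.

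\bibitem{Kob} T. Kobayashi, Local rings with self-dual maximal ideal, arXiv:1812.10341.

\end{thebibliography}

\end{document}
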